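# Floer ranks, group homomorphisms and cup products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if there is a map of non-zero degree $M\to N$ between closed oriented 3-manifolds, then the rank of $HF^\infty(M)$ is at least that of $HF^\infty(N)$. This answers a question of Karakurt and Lidman for the infinity flavor of Heegaard Floer homology. The inequality holds for every homomorphism of fundamental groups that is onto in rational first homology. It comes with a factor depending on $b_1(M)-b_1(N)$, whose optimal value we determine. For degree one maps we also prove it with mod 2 coefficients. We deduce the corresponding inequality for $\widehat{HF}$ for several classes of targets, and show that a 3-manifold of cut number $c$ has $\dim\widehat{HF}\geq 2^c$.

**Contents**

1. Introduction
2. Background and general strategy
3. The universal form
4. Deformation to the split case
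5. Mod 2 coefficients
6. Sharpness and the hat flavor

## 1 Introduction

The subject of this paper is the behavior of Heegaard Floer homology under maps of 3-manifolds, chiefly for the flavor $HF^\infty$. We state the topological results first, and then describe the inequality for cubic forms behind them. All 3-manifolds are closed, connected and oriented.

### Maps of non-zero degree

A map $M\to N$ of non-zero degree can exist only if $b_1(M)\geq b_1(N)$. Karakurt and Lidman [KL] asked whether Floer homology gives an obstruction of the same kind.

**Question 1.1.** *If there is a map $M\to N$ of non-zero degree, is the rank of the Heegaard Floer homology of $M$ at least that of $N$?*

There is one such question for each flavor, and earlier results concern special maps. Karakurt and Lidman treated $HF_{\rm red}$ for maps between Seifert homology spheres. Hanselman, Rasmussen and Watson [HRW] treated $\widehat{HF}$ for maps that pinch a rational homology solid torus to a solid torus, and Binns and Ghosh [BG] extended their method to further pinches. Inequalities are also known for certain covers of rational homology spheres [LM] and for ribbon homology cobordisms [DLVW]. We answer the question for $HF^\infty$ and all maps.

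For a field $F$ and a torsion spin$^c$ structure $\mathfrak s$ on $Y$, let $h_F(Y)$ be the rank of $HF^\infty(Y,\mathfrak s;F)$ over $F[U,U^{-1}]$. We use $F=\mathbf Q$ and $F=\mathbf F_2$. The rank does not depend on $\mathfrak s$, and we write $h=h_{\mathbf Q}$. It is at most $2^{b_1(Y)}$, and it has a lower bound of order $3^{b_1(Y)/2}$ [Ma]. It is not monotone in $b_1$. For example,
$$h(S^1\times\Sigma_4)=252<256=h(\#^8 S^1\times S^2).$$

Let $\mathfrak f_b$ be the free two-step nilpotent Lie algebra on $b$ generators, and put
$$\kappa_b:=2^{-\binom b2}\dim H^*(\mathfrak f_b;\mathbf C). \tag{1.2}$$
Starting from $b=0$, the values are $1,\,2,\,3,\,9/2,\,105/16,\dots$, and $\kappa_b\geq 2^{\lceil b/2\rceil}$ for all $b$.

**Theorem 1.3.** *Suppose a homomorphism $\phi:\pi_1(M)\to\pi_1(N)$ induces a surjection on $H_1(\,\cdot\,;\mathbf Q)$, and let $b=b_1(M)-b_1(N)$. Then*
$$h(M)\geq\kappa_b\,h(N).$$
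*In particular, this holds if there is a map $M\to N$ of non-zero degree, or an epimorphism $\pi_1(M)\to\pi_1(N)$.*

The constant cannot be improved.

**Theorem 1.4.** *For every $b\geq0$ there is a degree one map $M\to N$ with $b_1(M)-b_1(N)=b$ and $h(M)=\kappa_b\,h(N)$.*

For degree one maps we also have the inequality in characteristic two.

**Theorem 1.5.** *If there is a degree one map $M\to N$ and $b=b_1(M)-b_1(N)$, then $h_{\mathbf F_2}(M)\geq\kappa_b\,h_{\mathbf F_2}(N)$.*

### The hat flavor and the cut number

For $\widehat{HF}$ we restrict Question 1.1 to degree one, because of the covers $S^3\to L(p,q)$. Let $\tau(Y)$ be the order of the torsion subgroup of $H_1(Y;\mathbf Z)$, and put $t_F(Y)=\tau(Y)h_F(Y)$. This is the total number of infinite towers in $HF^+(Y;F)$.

**Theorem 1.6.** *Let $f:M\to N$ have degree one, and let $F$ be $\mathbf Q$ or $\mathbf F_2$. Then*
$$\dim\widehat{HF}(M;F)\geq\dim\widehat{HF}(N;F)$$
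*in each of the following cases:*

*(i) $HF_{\rm red}(N;F)=0$;*

*(ii) $f$ is not an integral homology equivalence, and $\dim\widehat{HF}(N;F)\leq 2t_F(N)$.*

Case (i) covers connected sums of $L$-spaces and copies of $S^1\times S^2$ and $T^3$. The condition on $N$ in case (ii) holds for every sufficiently large integral surgery on a null-homologous knot in $\#^kS^1\times S^2$. These targets include hyperbolic manifolds and circle bundles over surfaces of any genus.

The *cut number* of $M$ is the largest rank of a free quotient of $\pi_1(M)$.

**Corollary 1.7.** *If $M$ has cut number $c$, then over any field*
$$\dim\widehat{HF}(M)\geq \tau(M)\,\kappa_{b_1(M)-c}\,2^c\geq 2^c.$$

We do not settle Question 1.1 for $\widehat{HF}$ with an arbitrary target, or for $HF_{\rm red}$. Our method sees only the towers, so it says nothing about maps between integer homology spheres.

### Cubic forms

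By work of Kronheimer and Mrowka [KM], $h(Y)$ is the dimension of the homology of an exterior algebra, with differential given by the triple cup product form. Mark [Ma] studied this complex under the name cup homology. Our main technical result, Theorem 2.6, compares the homologies of two cubic forms.

One special case is known in another language. If the form of $N$ vanishes and the form of $M$ is linear in the variables coming from $N$, then the complex computes the cohomology of a two-step nilpotent Lie algebra. An Euler characteristic argument of Deninger and Singhof [DS], refined by Tirao [Ti], then gives the inequality with the constant $2^{\lceil b/2\rceil}$.

That argument needs a bigrading, which a general cubic form does not preserve. Without such structure there is no formal reason for a lower bound, as Iyengar and Walker's complexes of small homology show [IW]. The example $S^1\times\Sigma_4$ above rests on the same Lefschetz phenomenon as theirs. We recover a bigrading by adding variables. Each new variable costs at most a factor of two, and $\binom b2$ of them absorb all the interaction between $N$ and the kernel of $\phi$.

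**Outline.** Section 2 recalls the Floer theory we need and reduces Theorem 1.3 to Theorem 2.6, which is proved in Sections 3 and 4. Theorem 1.5 is proved in Section 5. Theorems 1.4 and 1.6 and Corollary 1.7 are proved in Section 6.

## 2 Background and general strategy

The triple cup product form of $Y$ is
$$\mu_Y(x,y,z)=\langle x\cup y\cup z,[Y]\rangle,\qquad x,y,z\in H^1(Y;\mathbf Z).$$
We regard it as an element of $\Lambda^3(H_1(Y;\mathbf Z)/{\rm Tors})$. Sullivan [Su] showed that for every lattice $W$ and every $\mu\in\Lambda^3W$, there is a 3-manifold $Y$ with $H_1(Y;\mathbf Z)=W$ and $\mu_Y=\mu$.

Now let $W$ be a finite-dimensional complex vector space and $\mu\in\Lambda^3W$. Multiplication by $\mu$ is a differential on $\Lambda^*W$, and we set
$$h(W,\mu):=\dim H(\Lambda^*W,\ \mu\wedge\cdot\,).$$
Kronheimer and Mrowka [KM, §35.1] computed the rational monopole group $\overline{HM}$ of a torsion spin$^c$ structure. Its rank over $\mathbf Q[U,U^{-1}]$ is the dimension of the homology of $\Lambda^*H^1(Y;\mathbf Q)$ under contraction with $\mu_Y$. That complex is the transpose of ours. The isomorphism $HF^\infty\cong\overline{HM}$ of [KLT] therefore gives
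$$h(Y)=h(H_1(Y;\mathbf C),\mu_Y). \tag{2.1}$$

In characteristic two we use no such formula. We only use that $h_{\mathbf F_2}(Y)$ depends on nothing but the isomorphism class of the integral form $\mu_Y$ [Li]; see also [KM, §35.1]. The universal coefficient theorem gives
$$h_{\mathbf F_2}(Y)\geq h(Y). \tag{2.2}$$

We need three further facts from [OS1].

First, $h_F$ and $\dim\widehat{HF}$ are multiplicative under connected sum.

Second, let $Y_\lambda$ and $Y_{\lambda+1}$ be surgeries on a knot in $Y$ with consecutive framings. Over $\mathbf F_2$ there is a $U$-equivariant exact triangle
$$\cdots\to HF^+(Y)\to HF^+(Y_\lambda)\to HF^+(Y_{\lambda+1})\to HF^+(Y)\to\cdots, \tag{2.3}$$
and there is a similar triangle for $\widehat{HF}$.

Third, summed over all spin$^c$ structures, $HF^+(Y;F)$ is the direct sum of $t_F(Y)$ copies of $F[U,U^{-1}]/UF[U]$ and the finite-dimensional module $HF_{\rm red}(Y;F)$. Let $r_F(Y)$ be the number of cyclic summands of the latter. The exact sequence relating $\widehat{HF}$ to the action of $U$ on $HF^+$ gives
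$$\dim\widehat{HF}(Y;F)=t_F(Y)+2r_F(Y). \tag{2.4}$$

For $\mu\in\Lambda^3W$, write $\iota_\xi\mu=\mu(\xi,\cdot,\cdot)$ and define
$$I(\mu):=\{\iota_\xi\mu\mid\xi\in W^*\}\subset\Lambda^2W.$$
A homomorphism of fundamental groups need not respect triple products, but it does respect these subspaces.

**Lemma 2.5.** *Every homomorphism $\phi:\pi_1(M)\to\pi_1(N)$ satisfies $\phi_*I(\mu_M)\subset I(\mu_N)$.*

*Proof.* We use complex coefficients. For a space $X$, let $\Delta:H_2(X)\to\Lambda^2H_1(X)$ be dual to the cup product. For a 3-manifold $Y$, Poincaré duality shows that the image of $\Delta$ is $I(\mu_Y)$.

The classifying map $Y\to B\pi_1(Y)$ is an isomorphism on $H_1$ and is onto on $H_2$. So $I(\mu_Y)$ is also the image of $\Delta$ for $B\pi_1(Y)$. This image is natural for group homomorphisms. ∎

The following is our main technical result.

**Theorem 2.6.** *Let $\pi:W\to A$ be a surjection of finite-dimensional complex vector spaces, with kernel of dimension $b$. Suppose $\mu\in\Lambda^3W$ and $\nu\in\Lambda^3A$ satisfy $\pi(I(\mu))\subset I(\nu)$. Then*
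$$h(W,\mu)\geq\kappa_b\,h(A,\nu).$$

*Proof of Theorem 1.3.* Apply Theorem 2.6 to $\phi_*:H_1(M;\mathbf C)\to H_1(N;\mathbf C)$, using Lemma 2.5 and (2.1). A map of non-zero degree is onto in rational homology by Poincaré duality, so the last sentence of the theorem is a special case. ∎

Here is the plan for Theorem 2.6. Write $W=A\oplus B$ with $B=\ker\pi$. We first deform $\mu$, without increasing its homology, to the sum of a copy of $\nu$ and terms at least quadratic in $B$. We then adjoin a space $C$ of dimension $\binom b2$ and add a universal form $\omega_b\in\Lambda^3(B\oplus C)$. The resulting homology is bounded above by $2^{\binom b2}h(W,\mu)$. A change of coordinates shows that it equals $h(A,\nu)\,h(B\oplus C,\omega_b)$. Comparing the two gives the theorem.

## 3 The universal form

We isolate the properties of $h$ that the second step uses, since we will need that step again over the integers.

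**Definition 3.1.** Let $R$ be $\mathbf Z$ or $\mathbf C$. A *rank function over $R$* assigns a number $\chi(W,\mu)\geq0$ to each finitely generated free $R$-module $W$ and each $\mu\in\Lambda^3W$, such that:

(i) $\chi(W,\mu)$ depends only on the isomorphism class of $(W,\mu)$;

(ii) $\chi(W\oplus W',\mu+\mu')=\chi(W,\mu)\,\chi(W',\mu')$ for $\mu\in\Lambda^3W$ and $\mu'\in\Lambda^3W'$;

(iii) $\chi(W\oplus Rc,\ \mu+c\wedge\theta)\leq2\chi(W,\mu)$ for $\mu\in\Lambda^3W$ and $\theta\in\Lambda^2W$.

**Lemma 3.2.** *The function $h$ is a rank function over $\mathbf C$. Moreover, given $\mu,\mu'\in\Lambda^3W$, we have $h(W,\mu+\epsilon\mu')\leq h(W,\mu)$ for all but finitely many $\epsilon\in\mathbf C$.*

*Proof.* Property (i) is clear, and (ii) is the Künneth formula.

For (iii), the subspace $c\wedge\Lambda^*W$ is a subcomplex. Both it and the quotient are copies of $\Lambda^*W$ with differential $\pm\mu\wedge\cdot\,$. The long exact sequence gives the bound.

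Finally, $h(W,\mu)=2^{\dim W}-2\operatorname{rank}(\mu\wedge\cdot\,)$. A minor of the matrix of $(\mu+\epsilon\mu')\wedge\cdot$ that is non-zero at $\epsilon=0$ vanishes for only finitely many $\epsilon$. This gives the last claim. ∎

Let $B$ be free with basis $e_1,\dots,e_b$. Let $C$ be free with basis $c_{ij}$ for $1\leq i<j\leq b$, and put $m=\binom b2$. The *universal form* is
$$\omega_b:=\sum_{i<j}c_{ij}\wedge e_i\wedge e_j\in\Lambda^3(B\oplus C).$$

**Proposition 3.3.** *We have $h(B\oplus C,\omega_b)=2^m\kappa_b$, and $\kappa_b\geq2^{\lceil b/2\rceil}$.*

*Proof.* On $\Lambda^*C\otimes\Lambda^*B$ the differential is
$$\gamma\otimes\beta\longmapsto\sum_{i<j}(c_{ij}\wedge\gamma)\otimes(e_i\wedge e_j\wedge\beta).$$
Contraction into a volume element identifies $\Lambda^*C$ with $\Lambda^*C^*$, and turns multiplication by $c_{ij}$ into contraction by $c_{ij}$. The differential becomes the derivation of $\Lambda^*(C^*\oplus B)$ with $dc_{ij}^*=e_i\wedge e_j$ and $de_i=0$. This is the Chevalley–Eilenberg complex of $\mathfrak f_b$, so the first claim follows from (1.2).

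For the second claim we use the argument of [DS, Ti]. The differential maps $\Lambda^pC\otimes\Lambda^qB$ to $\Lambda^{p+1}C\otimes\Lambda^{q+2}B$. Give the first of these spaces the weight $(\sqrt{-1})^q$. The differential reverses the sign of the weight, so the weighted dimension of the homology equals that of the complex:
$$\sum_{p,q}(\sqrt{-1})^q\dim H^{p,q}=2^m(1+\sqrt{-1})^b.$$
Even values of $q$ contribute to the real part and odd values to the imaginary part. Hence the total dimension is at least the sum of the absolute values of these two parts, which is $2^m2^{\lceil b/2\rceil}$. ∎

*Remark 3.4.* The homology of $\mathfrak f_b$ is the sum of the Schur modules $S_\lambda(\mathbf C^b)$ over self-conjugate partitions $\lambda$ [JW, Si]. Grassberger, King and Tirao [GKT] computed its dimension. For $b\geq1$ their formula reads
$$2^{\binom b2}\kappa_b=2^{\lceil b/2\rceil}\,P\!\left(\lfloor\tfrac{b-1}2\rfloor\right)P\!\left(\lfloor\tfrac b2\rfloor\right),\qquad P(n)=\prod_{1\leq i\leq j\leq n}\frac{2(i+j)-1}{2i-1}.$$
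Our proofs do not use this evaluation.

**Proposition 3.5.** *Let $\chi$ be a rank function over $R$, and let $W=A\oplus B$ with $A$ free and $B$ as above. Suppose*
$$\mu=\nu+\rho,\qquad \nu\in\Lambda^3A,\quad\rho\in W\wedge\Lambda^2B.$$
*Then*
$$2^m\chi(W,\mu)\geq\chi(B\oplus C,\omega_b)\,\chi(A,\nu).$$

*Proof.* Adjoin the variables $c_{ij}$ one at a time, and apply property (iii) with $\theta=e_i\wedge e_j$. This gives
$$\chi(W\oplus C,\ \mu+\omega_b)\leq2^m\chi(W,\mu). \tag{3.6}$$

Write $\rho=\sum_{i<j}w_{ij}\wedge e_i\wedge e_j$ with $w_{ij}\in W$. Let $G$ be the automorphism of $W\oplus C$ that fixes $W$ and sends $c_{ij}$ to $c_{ij}-w_{ij}$. Then $G\mu=\mu$ and $G\omega_b=\omega_b-\rho$, so
$$G(\mu+\omega_b)=\nu+\omega_b.$$
The form $\nu$ involves only $A$, and $\omega_b$ involves only $B\oplus C$. By properties (i) and (ii), the left side of (3.6) equals $\chi(A,\nu)\,\chi(B\oplus C,\omega_b)$. ∎

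## 4 Deformation to the split case

In the setting of Theorem 2.6, the image of $\mu$ in $\Lambda^3A$ need not be a multiple of $\nu$, and it may vanish. The next lemma shows that adding a generic multiple of $\nu$ repairs this.

**Lemma 4.1.** *Suppose $\nu_0,\nu\in\Lambda^3A$ satisfy $I(\nu_0)\subset I(\nu)$. For all but finitely many $\epsilon\in\mathbf C$, the form $\nu_\epsilon=\nu_0+\epsilon\nu$ is $GL(A)$-equivalent to $\nu$ and satisfies $I(\nu_\epsilon)=I(\nu)$.*

*Proof.* Choose a linear map $L:A^*\to A^*$ with $\iota_x\nu_0=\iota_{Lx}\nu$ for all $x$. Thus $\nu_0(x,y,z)=\nu(Lx,y,z)$. Since both forms are alternating,
$$\nu(Lx,y,z)=\nu(x,Ly,z)=\nu(x,y,Lz)$$
for all $x,y,z$. The same identities then hold for every polynomial in $L$.

Suppose $L+\epsilon$ is invertible. As $\iota_x\nu_\epsilon=\iota_{(L+\epsilon)x}\nu$, we have $I(\nu_\epsilon)=I(\nu)$. Applying a branch of the cube root near the spectrum of $L+\epsilon$ gives an invertible operator $Q$ that is a polynomial in $L$ and satisfies $Q^3=L+\epsilon$. Then
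$$\nu_\epsilon(x,y,z)=\nu(Q^3x,y,z)=\nu(Qx,Qy,Qz),$$
which is the required equivalence. ∎

*Proof of Theorem 2.6.* Choose a splitting $W=A\oplus B$ for which $\pi$ is the projection, and a basis $e_1,\dots,e_b$ of $B$. Put $J=W\wedge\Lambda^2B$. Sorting terms by their degree in $B$, we write
$$\mu\equiv\nu_0+\sum_je_j\wedge\eta_j\pmod J,\qquad\nu_0\in\Lambda^3A,\quad\eta_j\in\Lambda^2A.$$

Let $e_j^*$ be the dual functionals, which vanish on $A$, and extend each $x\in A^*$ by zero on $B$. Then
$$\pi(\iota_x\mu)=\iota_x\nu_0,\qquad\pi(\iota_{e_j^*}\mu)=\eta_j.$$
The hypothesis therefore gives $I(\nu_0)\subset I(\nu)$ and $\eta_j\in I(\nu)$.

Fix $\epsilon$ such that the conclusion of Lemma 4.1 holds and
$$h(W,\mu+\epsilon\nu)\leq h(W,\mu).$$
This is possible by Lemma 3.2. Since $I(\nu_\epsilon)=I(\nu)$, there are $y_j\in A^*$ with $\eta_j=\iota_{y_j}\nu_\epsilon$. Define $g\in GL(W)$ to be the identity on $B$, and
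$$g(a)=a-\sum_jy_j(a)\,e_j\qquad\text{for }a\in A.$$
Then $g$ preserves $J$, and modulo $J$ we have
$$g\nu_\epsilon\equiv\nu_\epsilon-\sum_je_j\wedge\iota_{y_j}\nu_\epsilon,\qquad g(e_j\wedge\eta_j)\equiv e_j\wedge\eta_j.$$
Hence $g(\mu+\epsilon\nu)=\nu_\epsilon+\rho$ for some $\rho\in J$. Propositions 3.3 and 3.5 and Lemma 4.1 now give
$$h(W,\mu)\geq h(W,\nu_\epsilon+\rho)\geq\kappa_b\,h(A,\nu_\epsilon)=\kappa_b\,h(A,\nu).\qquad∎$$

*Remark 4.2.* The inequality is not explained by the obvious map. For the degree one map $T^3\to S^1\times S^2$, the projection $\Lambda^*H_1(T^3)\to\Lambda^*H_1(S^1\times S^2)$ is a chain map. It is not onto in homology, because no cycle of the source has a non-zero constant term.

## 5 Mod 2 coefficients

For a lattice $W$ and $\mu\in\Lambda^3W$, define $h_2(W,\mu)=h_{\mathbf F_2}(Y)$, where $Y$ is any 3-manifold whose integral triple cup product form is $(W,\mu)$. By the results of Sullivan and Lidman recalled in Section 2, this is well defined. The surgery triangle will replace the long exact sequence in Lemma 3.2.

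**Proposition 5.1.** *The function $h_2$ is a rank function over $\mathbf Z$.*

*Proof.* Property (i) holds by definition, and (ii) follows from the connected sum formula.

For (iii), choose $Y$ with $H_1(Y;\mathbf Z)=W\oplus\mathbf Zc$ and $\mu_Y=\mu+c\wedge\theta$. Let $K\subset Y$ be a knot representing $c$. Let $Y'$ be the surgery on $K$ with any framing, and let $X$ be the trace of the surgery. Then $H_1(X;\mathbf Z)=W$.

Because $c$ is primitive, some closed surface meets $K$ algebraically once. So the meridian of $K$ is null-homologous in the knot exterior. It follows that $H_1(Y';\mathbf Z)\to H_1(X;\mathbf Z)$ is an isomorphism.

The classes $[Y]$ and $[Y']$ agree in $H_3(X;\mathbf Z)$. Hence $\mu_Y$ and $\mu_{Y'}$ have the same image in $\Lambda^3H_1(X;\mathbf Z)$, which says that $\mu_{Y'}=\mu$.

Apply this to two consecutive framings. The three manifolds in (2.3) have torsion-free first homology, so their numbers of towers are
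$$h_2(W\oplus\mathbf Zc,\ \mu+c\wedge\theta),\qquad h_2(W,\mu),\qquad h_2(W,\mu).$$
The number of towers in $HF^+$ is the rank of its dual as a module over $\mathbf F_2[[U]]$. By exactness of (2.3), the first number is at most the sum of the other two. ∎

*Proof of Theorem 1.5.* Let $f:M\to N$ have degree one. Define $f^!:H_1(N;\mathbf Z)\to H_1(M;\mathbf Z)$ by
$$f^!(z\cap[N])=f^*z\cap[M],\qquad z\in H^2(N;\mathbf Z).$$
Then $f_*f^!$ is the identity, so
$$H_1(M;\mathbf Z)=\operatorname{im}f^!\oplus\ker f_*. \tag{5.2}$$
Dividing by torsion gives a splitting of lattices $W=A\oplus B$. Here $f_*$ identifies $A$ with $H_1(N;\mathbf Z)/{\rm Tors}$, and $B$ has rank $b$. In the dual splitting, $A^*=f^*H^1(N;\mathbf Z)$, and $B^*$ is the annihilator of $\operatorname{im}f^!$.

For $x,y\in H^1(N;\mathbf Z)$ and $\xi\in H^1(M;\mathbf Z)$, we have
$$\mu_M(f^*x,f^*y,\xi)=\big\langle\xi,\ f^!\big((x\cup y)\cap[N]\big)\big\rangle.$$
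This vanishes for $\xi\in B^*$, and equals $\mu_N(x,y,z)$ for $\xi=f^*z$. Therefore $\mu_M=\mu_N+\rho$ with $\rho\in W\wedge\Lambda^2B$.

Propositions 3.5 and 5.1 give
$$2^m h_{\mathbf F_2}(M)\geq h_2(B\oplus C,\omega_b)\,h_{\mathbf F_2}(N).$$
Finally, $h_2(B\oplus C,\omega_b)\geq2^m\kappa_b$ by (2.1), (2.2) and Proposition 3.3. ∎

## 6 Sharpness and the hat flavor

We first realize the universal form as the source of a degree one map. Such maps arise from surgery on null-homotopic curves, as in [BW].

*Proof of Theorem 1.4.* For $b=0$ take the identity of $S^3$. For $b\geq1$, label $b+m$ strands by the symbols $e_i$ and $c_{ij}$. Write $\sigma(u,v)$ for the standard generator of the pure braid group that links the strands $u$ and $v$. Let $L$ be the closure of
$$\prod_{i<j}\big[\sigma(c_{ij},e_i),\,\sigma(c_{ij},e_j)\big].$$

Each commutator becomes trivial when any one of its three strands is deleted. So all linking numbers of $L$ vanish. The triple linking number is $\pm1$ on each triple $(c_{ij},e_i,e_j)$, and is zero on all other triples.

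Let $M$ be the 0-surgery on $L$. Its triple cup products are these triple linking numbers, up to sign [CGO]. Thus $\mu_M$ is isomorphic to $\omega_b$, and $h(M)=2^m\kappa_b$.

The components $c_{ij}$, together with any single component $e_i$, form an unlink. So 0-surgery on the $c_{ij}$ gives $N=\#^mS^1\times S^2$, and each $e_i$ is null-homotopic in $N$. Attach 2-handles to $N\times[0,1]$ along the $e_i$ to obtain a cobordism from $N$ to $M$. The projection to $N$ extends over the handles, and its restriction to $M$ has degree one. Since $h(N)=2^m$ and $b_1(M)-b_1(N)=b$, the theorem follows. ∎

*Proof of Theorem 1.6.* By (2.4) and Theorems 1.3 and 1.5,
$$\dim\widehat{HF}(M;F)\geq t_F(M)\geq\kappa_b\,\frac{\tau(M)}{\tau(N)}\,t_F(N). \tag{6.1}$$
By (5.2), the ratio $\tau(M)/\tau(N)$ is the order of the torsion subgroup of $\ker f_*$. In particular it is at least 1.

In case (i), (2.4) gives $t_F(N)=\dim\widehat{HF}(N;F)$, and we are done.

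In case (ii), $\ker f_*$ is non-zero. Indeed, a degree one map that is an isomorphism on $H_1$ is a homology equivalence by Poincaré duality. Either $b>0$ and $\kappa_b\geq2$, or $\ker f_*$ is a non-trivial finite group. In both cases the right side of (6.1) is at least $2t_F(N)$. ∎

**Example 6.2.** By (2.4), the condition in case (i) says that $\dim\widehat{HF}=t_F$. It is therefore preserved by connected sums. It holds for $L$-spaces and $S^1\times S^2$, and for $T^3$ by [OS2].

For case (ii), let $K$ be a null-homologous knot in $Y=\#^kS^1\times S^2$, and let $N=Y_n(K)$ with $n\geq1$. Then $H_1(N;\mathbf Z)=\mathbf Z^k\oplus\mathbf Z/n$. Comparing triple products through the trace, as in Proposition 5.1, shows that $\mu_N=0$. Hence $t_F(N)=n2^k$. The surgery triangle and the universal coefficient theorem give
$$\dim\widehat{HF}(N;F)\leq n2^k+\dim\widehat{HF}(Y_0(K);\mathbf F_2).$$
So $\dim\widehat{HF}(N;F)\leq2t_F(N)$ for all large $n$. If $K$ is hyperbolic, then so is $N$ for large $n$. If $K$ is the connected sum of $g$ Borromean knots, then $N$ is a circle bundle over $\Sigma_g$.

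*Proof of Corollary 1.7.* There is an epimorphism from $\pi_1(M)$ to the fundamental group of $N=\#^cS^1\times S^2$, and $h(N)=2^c$. Theorem 1.3 and (2.4) give the bound over $\mathbf Q$. By the universal coefficient theorem, the dimension of $\widehat{HF}$ over any field is at least its dimension over $\mathbf Q$. ∎

*Remark 6.3.* For $\widehat{HF}$, the degree one case of Question 1.1 now asks whether the finite summands counted by $r_F(N)$ must also be accounted for in $M$. Proposition 5.1 works because the surgeries on $K$ leave the number of towers unchanged as the framing varies. The number $r_F$ has no such invariance, so a different argument would be needed.

## References

[BG] F. Binns and S. Ghosh, *Degree-1 maps and rank inequalities in Heegaard Floer homology*, arXiv:2504.19871.

[BW] M. Boileau and S. Wang, *Non-zero degree maps and surface bundles over $S^1$*, J. Differential Geom. 43 (1996).

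[CGO] T. Cochran, A. Gerges and K. Orr, *Dehn surgery equivalence relations on 3-manifolds*, Math. Proc. Cambridge Philos. Soc. 131 (2001).

[DLVW] A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong, *Ribbon homology cobordisms*, Adv. Math. 408 (2022).

[DS] C. Deninger and W. Singhof, *On the cohomology of nilpotent Lie algebras*, Bull. Soc. Math. France 116 (1988).

[GKT] J. Grassberger, A. King and P. Tirao, *On the homology of free 2-step nilpotent Lie algebras*, J. Algebra 254 (2002).

[HRW] J. Hanselman, J. Rasmussen and L. Watson, *Bordered Floer homology for manifolds with torus boundary via immersed curves*, J. Amer. Math. Soc. 37 (2024).

[IW] S. Iyengar and M. Walker, *Examples of finite free complexes of small rank and small homology*, Acta Math. 221 (2018).

[JW] T. Józefiak and J. Weyman, *Representation-theoretic interpretation of a formula of D. E. Littlewood*, Math. Proc. Cambridge Philos. Soc. 103 (1988).

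[KL] Ç. Karakurt and T. Lidman, *Rank inequalities for the Heegaard Floer homology of Seifert homology spheres*, Trans. Amer. Math. Soc. 367 (2015).

[KLT] Ç. Kutluhan, Y.-J. Lee and C. H. Taubes, *HF = HM, I–V*, Geom. Topol. 24 (2020).

[KM] P. Kronheimer and T. Mrowka, *Monopoles and three-manifolds*, Cambridge University Press, 2007.

[Li] T. Lidman, *On the infinity flavor of Heegaard Floer homology and the integral cohomology ring*, Comment. Math. Helv. 88 (2013).

[LM] T. Lidman and C. Manolescu, *Floer homology and covering spaces*, Geom. Topol. 22 (2018).

[Ma] T. Mark, *Triple products and cohomological invariants for closed 3-manifolds*, Michigan Math. J. 56 (2008).

[OS1] P. Ozsváth and Z. Szabó, *Holomorphic disks and three-manifold invariants: properties and applications*, Ann. of Math. 159 (2004).

[OS2] P. Ozsváth and Z. Szabó, *Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary*, Adv. Math. 173 (2003).

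[Si] S. Sigg, *Laplacian and homology of free two-step nilpotent Lie algebras*, J. Algebra 185 (1996).

[Su] D. Sullivan, *On the intersection ring of compact three manifolds*, Topology 14 (1975).

[Ti] P. Tirao, *A refinement of the toral rank conjecture for 2-step nilpotent Lie algebras*, Proc. Amer. Math. Soc. 128 (2000).
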